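\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\n}{\underline n}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\varDelta}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\Lt}{\mathsf L}
\newcommand{\Ht}{\mathsf H}
\newcommand{\da}{\underline{\mathtt a}}

\title{\bf\Large Large Excursions of Reflected L\'evy Processes:\\
A Short Proof of the Local Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
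\maketitle

\begin{abstract}
Let $\n$ be the excursion measure of a L\'evy process reflected at its infimum,
where the process has mean $-\beta<0$ and a locally regularly varying L\'evy
measure $\nu$. Wu and Xu showed that the lifetime $\zeta$ and the height
$\overline\epsilon$ satisfy
\[
\n\big(\zeta\in(t,t+\delta]\big)\sim
\n\big(\overline\epsilon\in(\beta t,\beta t+\beta\delta]\big)\sim
\n(\zeta)\cdot\nu\big((\beta t,\beta t+\beta\delta]\big)
\quad\mbox{as }t\to\infty,
\]
uniformly in $\delta\in[\delta_0,\infty]$. We prove both relations by one short
argument, under the same hypotheses. We cut the excursion at its first jump
larger than a small multiple of $t$, freeze the rest of the path, and integrate
over the size of that jump. For either event the admissible sizes form an
interval, and only its mean length has to be computed. No local large-deviation
theorem, renewal theorem or estimate for two large jumps is needed. The same
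formula gives their four theorems on the conditioned excursion.
\end{abstract}

\section{Introduction and main results}

Let $X=\{X_t:t\ge0\}$ be a real L\'evy process started at zero, with Gaussian
coefficient $\sigma\ge0$, L\'evy measure $\nu$ and finite mean
$\EE[X_1]=-\beta<0$. In particular, $\int(|y|\wedge y^2)\,\nu(dy)<\infty$. We
write $\underline X$ and $\overline X$ for its running extrema, and $\n$ for the
It\^o measure of the excursions of $X-\underline X$ away from zero. An excursion
$\epsilon$ has a \textsl{lifetime} $\zeta$ and a \textsl{height}
$\overline\epsilon=\sup_{s<\zeta}\epsilon_s$. As a path it equals zero from time
$\zeta$ on, but we also record the position $\epsilon_\zeta\le0$ that it would
have had at time $\zeta$ without reflection. For $\delta\in(0,\infty]$, put
$x+\D_\delta=(x,x+\delta]$, read as $(x,\infty)$ if $\delta=\infty$. The events
of interest are
\[
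\Lt_{t,\delta}:=\{\zeta\in t+\D_\delta\}
\quad\mbox{and}\quad
\Ht_{t,\delta}:=\{\overline\epsilon\in\beta(t+\D_\delta)\}.
\]
Wu and Xu~\cite{WX} found the asymptotic masses of these events in the
heavy-tailed case, by two separate and lengthy arguments. The aim of this note is
to obtain both from a single elementary one.

\subsection{Literature review}

For heavy-tailed random walks with negative drift, the tail of the maximum over a
cycle was found by Asmussen~\cite{Asmussen}, and its local behaviour by Denisov
and Shneer~\cite{DS}. Zwart~\cite{Zwart} related long busy periods to large cycle
maxima, and Denisov, Vatutin and Wachtel~\cite{DVW} obtained local asymptotics
for the first passage time. Conditional path limits with one large jump go back
to Durrett~\cite{Durrett}; see Xu~\cite{Xu} for L\'evy processes. Under $\n$,
Cui, Wu and Xu treated the tails of $\zeta$ and $\overline\epsilon$
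in~\cite{CWX1} and the entrance law in~\cite{CWX2}.

To our knowledge, \cite{WX} contains the only earlier proof of the theorems
below. For the lifetime, it differences a fluctuation identity of Alili and
Chaumont~\cite{AC} and evaluates the result with the local large-deviation
theorem of~\cite{WXa} and the tail asymptotics of~\cite{CWX1}. For the height, it
counts the jumps that land near the maximum, and controls the errors by renewal
theory for the ladder heights and by local subexponential bounds from~\cite{AFK}.
The sequel~\cite{WXc} treats the process started at a positive point and uses the
lifetime theorem of~\cite{WX} as an input.

\subsection{Main results}

The hypotheses are those of~\cite{WX}: the point $0$ is regular for $(0,\infty)$,
and the following condition holds.

\begin{condition}\label{cond}
There is $\alpha>1$ such that, for each $\delta\in(0,\infty)$, the function
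$x\mapsto\nu(x+\D_\delta)$ is regularly varying at infinity with index
$-\alpha-1$.
\end{condition}

\noindent\textit{\textbf{Lifetime and height.}} The main theorem combines
Theorems~1.3 and~1.4 of~\cite{WX}.

\begin{theorem}\label{thm:main}
Let $\delta_0>0$. As $t\to\infty$ and $x\to\infty$ respectively, uniformly in
$\delta\in[\delta_0,\infty]$,
\[
\n(\zeta\in t+\D_\delta)\sim\n(\zeta)\cdot\nu\big(\beta(t+\D_\delta)\big)
\quad\mbox{and}\quad
\n(\overline\epsilon\in x+\D_\delta)\sim\n(\zeta)\cdot\nu(x+\D_\delta).
\]
\end{theorem}

\noindent\textit{\textbf{The conditioned excursion.}} The remaining results
of~\cite{WX} follow from the same proof with little extra work. The next
statement comprises their Theorems~1.5 and~1.6, and the two after it are their
Theorems~1.8 and~1.9.

\begin{theorem}\label{thm:joint}
Fix $\delta,\delta_1,\delta_2\in(0,\infty)$ and let $t\to\infty$.
\begin{enumerate}
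\item[(1)] $\n(\Ht_{t,\delta_1}\mid\Lt_{t,\delta_2})
=\big(\delta_1/\delta_2+o(1)\big)\cdot\n(\Lt_{t,\delta_2}\mid\Ht_{t,\delta_1})\to0$.
\item[(2)] If $\theta$ is a positive function such that
$(X_t+\beta t)/\theta_t\to0$ in probability, then
\[
\n\big(|\overline\epsilon-\beta t|\le\theta_t\mid\Lt_{t,\delta}\big)\to1
\quad\mbox{and}\quad
\n\big(|\zeta-t|\le\theta_t\mid\Ht_{t,\delta}\big)\to1.
\]
\end{enumerate}
\end{theorem}

Let $\T$ be a random variable with $\PP(\T\le s)=\n(\zeta\wedge s)/\n(\zeta)$.
Path spaces carry the Skorokhod $J_1$-topology.

\begin{theorem}\label{thm:path}
Let $\theta$ be positive and non-decreasing with $\theta_t=o(t)$. Under
$\n(\cdot\mid\Lt_{t,\delta})$ and under $\n(\cdot\mid\Ht_{t,\delta})$, the
following weak limits hold as $t\to\infty$, uniformly in
$\delta\in[\theta_0,\theta_t]$:
\begin{enumerate}
\item[(1)] $\{\epsilon_s/t:s\ge0\}\to\{\beta\one_{\{s\ge\T\}}:s\ge0\}$ in
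$D([0,\infty);\mathbb R)$;
\item[(2)] $\{\epsilon_{ts}/t:s>0\}\to\{\beta(1-s)^+:s>0\}$ in
$D((0,\infty);\mathbb R)$.
\end{enumerate}
\end{theorem}

Let $V$ be the renewal function of the ascending ladder height process, and let
$\widehat H$ be the descending ladder height process, with drift $\da$. Their
normalization is recalled in Section~\ref{sec:terminal}.

\begin{theorem}\label{thm:terminal}
Let $\delta_0>0$ and let $f$ be bounded and continuous on $[0,\infty)^2$. As
$t\to\infty$, uniformly in $\delta\in[\delta_0,\infty]$,
\[
\n\big(f(\epsilon_{\zeta-},-\epsilon_\zeta)\mid\Lt_{t,\delta}\big)\to
\frac1{\EE[\widehat H_1]}\Big(\da\, f(0,0)
+\int_0^\infty dx\int_0^\infty f(x,y)V(x)\,\nu(-x-dy)\Big)
\]
and $\n(\epsilon_{\zeta-}=0\mid\Lt_{t,\delta})\to\da/\EE[\widehat H_1]$.
\end{theorem}

\subsection{Methodology}

Call a jump \textsl{large} if it exceeds $\lambda t$. When $\lambda$ is a small
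constant, excursions that become long or high before their first large jump are
negligible even on the local scale. For the others, we freeze the path before
that jump and the increments after it. The lifetime and the height are then
monotone in the size of the jump, so a window for either of them corresponds to
an interval of sizes. This interval lies near $\beta t$ and has mean length about
$\beta\delta$, which explains the theorem. Since the threshold is proportional to
$t$, every unit interval above it has $\nu$-mass of at most the order we are
computing. Hence dominated convergence applies at once, whatever the time of the
jump and the position before it. Further large jumps are simply part of the
frozen path.

The ingredients are not new. The truncation in Lemma~\ref{lem:trunc} is that of
Fuk and Nagaev~\cite{FN}; a variant is used for the height
in~\cite[Proposition~4.5]{WX}. Integrating out the large summand is the idea
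behind the estimator of Asmussen and Kroese~\cite{AK}, and Kortchemski and
Richier~\cite{KR} use a similar gluing of paths for random walks under tail
conditioning. Closest to our argument is~\cite[Proposition~6.6]{WX}. It describes
the lifetime window by an interval of jump sizes, whose mean length is given
in~\cite[Lemma~2.7]{WX}. There this serves to study the conditioned excursion
after Theorem~\ref{thm:main} has been proved. Our contribution is to see that this
description proves the theorem itself, and that it works equally for the height
and for the entrance law. No result of \cite{CWX1,CWX2,WXa,WX,WXc} is used below.

\medskip
\noindent\textit{\textbf{Organization of the paper.}} Sections~\ref{sec:prelim}
and~\ref{sec:main} contain the whole proof of Theorem~\ref{thm:main}. The
conditional theorems are deduced in Sections~\ref{sec:cond}
and~\ref{sec:terminal}.

\medskip
\noindent\textit{\textbf{Notation.}} Intervals may be empty and may or may not
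contain their endpoints; $|A|$ is the length of $A$. For sets $A_t$, we write
$A_t/t\to c$ if $\sup_{y\in A_t}|y/t-c|\to0$, with $\sup\emptyset=0$. The letter
$C$ denotes finite constants, and
\[
g(x):=\nu(x+\D_1),\qquad I_u:=-\underline X_u\quad(u\ge0),\qquad I_u:=0\quad(u<0).
\]

\section{Preliminaries}\label{sec:prelim}

\subsection{Fluctuation theory}

We use the following textbook facts; see \cite[Chapters~IV and~VI]{Bertoin} and
\cite[Chapter~6]{Kyprianou}.
\begin{enumerate}
\item[(F1)] We have $0<\n(\zeta)<\infty$, because $X$ drifts to $-\infty$. The
masses $\n(\zeta>r)$ and $\n(\overline\epsilon>r)$ are finite for $r>0$. By the
regularity assumption, $\epsilon_0=0$ for $\n$-a.e.\ $\epsilon$.
\item[(F2)] If $\rho$ is a stopping time, then on $\{0<\rho<\zeta\}$ and given the
past, the excursion continues as $X$ started from $\epsilon_\rho$ and stopped on
entering $(-\infty,0]$.
\item[(F3)] For non-negative predictable $K_s(w)$ with $K_s(0)=0$,
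\[
\n\Big(\sum_{0<s\le\zeta}K_s(\Delta\epsilon_s)\Big)
=\n\Big(\int_0^\zeta ds\int K_s(w)\,\nu(dw)\Big).
\]
This is the compensation formula for $X$, applied after time $r$ by (F2), with
$r\downarrow0$.
\item[(F4)] Almost surely $X_t/t\to-\beta$. Hence $I_t/t\to\beta$, and
$\overline X_t=\overline X_\infty<\infty$ for all large $t$. Also,
$\EE[\sup_{s\le1}|X_s|]<\infty$ by \cite[Theorem~25.18]{Sato}, and $X_t+I_t$ has
the law of $\overline X_t$ by duality.
\end{enumerate}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:nu}
\begin{enumerate}
\item[(1)] If $A_x$ are intervals with $A_x/x\to1$, then
$\nu(A_x)/g(x)=|A_x|+o(1+|A_x|)$.
\item[(2)] Let $c>0$. For all large $x$ and all intervals $A\subset(cx,\infty)$,
we have $\nu(A)\le Cg(x)(1+|A|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the uniform convergence theorem \cite[Theorem~1.5.2]{BGT}, a regularly varying
function $r$ of index $-\alpha-1$ satisfies $r(ax)/r(x)\to a^{-\alpha-1}$
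uniformly in $a\ge c$. Covering $A$ by unit intervals gives~(2). For~(1), fix an
integer $k\ge1$. All cells $y+\D_{1/k}$ with $y\sim x$ have asymptotically the
same mass. Since $k$ of them make up $x+\D_1$, this mass is $(1+o(1))g(x)/k$. The
interval $A_x$ contains at least $k|A_x|-2$ cells of the grid $\mathbb Z/k$ and
meets at most $k|A_x|+2$ of them. So the error in~(1) is at most
$2/k+o(1+|A_x|)$, and $k$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $\delta_0>0$. The variables $(I_{u+\delta}-I_u)/\delta$, with
$u\in\mathbb R$ and $\delta_0\le\delta<\infty$, are uniformly integrable. Their
means tend to $\beta$ as $u\to\infty$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
The variables $\xi_v:=\sup_{0\le r\le1}|X_{v+r}-X_v|$, $v\ge0$, are integrable
and have the same law, so their averages are uniformly integrable. The first claim
follows, as $0\le I_{u+\delta}-I_u\le\sum_{0\le j<\delta}\xi_{u^++j}$. By duality,
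$\EE[I_u]=\beta u+\EE[\overline X_u]$ for $u\ge0$, and therefore
\[
0\le\EE[I_{u+\delta}-I_u]-\beta\delta
\le(\delta+1)\cdot\sup_{v\ge u}\EE\big[\overline X_{v+1}-\overline X_v\big].
\]
The variable $\overline X_{v+1}-\overline X_v$ is at most $\xi_v$ and a.s.\
vanishes for large $v$. Hence its mean tends to zero.
\end{proof}

For $\lambda>0$, let $\J$ be the time of the first jump of $\epsilon$ larger than
$\lambda t$, with $\J=\infty$ if there is none, and put
\[
\B_t:=\big\{\epsilon_u+\beta u/2>\beta t/4\ \mbox{ for some }u<\J\wedge\zeta\big\}.
\]
Outside $\B_t$ we have $\J\wedge\zeta\le t/2$, and the excursion does not exceed
$\beta t/4$ before time $\J\wedge\zeta$.

\begin{lemma}\label{lem:trunc}
There is $\lambda\in(0,\beta)$ such that $\n(\B_t)=o(g(\beta t))$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $\gamma=(\alpha-1)/3$, $h=\lambda t$ and $q=\gamma h^{-1}\log h$. Let $Z$ be
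the L\'evy process obtained from $X_u+\beta u/2$ by deleting all jumps larger than
$h$. Since $\EE[Z_1]\le-\beta/2$, the L\'evy--Khintchine formula
\cite[Theorem~25.17]{Sato} gives
\[
\log\EE\big[e^{qZ_1}\big]\le-\frac{\beta q}2+\frac{\sigma^2q^2}2
+\int_{(-\infty,h]}(e^{qy}-1-qy)\,\nu(dy).
\]
As $e^v-1-v\le v^2\wedge|v|$ for $v\le1$, the part $y\le1/q$ of the integral is at
most $q\int(qy^2\wedge|y|)\,\nu(dy)$, which is $o(q)$ by dominated convergence.
As $\nu((x,\infty))=\sum_{j\ge0}g(x+j)=O(x^{-1-2\gamma})$, the remaining part is
at most $e^{qh}\nu((1/q,\infty))\le Ch^\gamma q^{1+2\gamma}=o(q)$. So for large
$t$ the process $e^{qZ}$ is a supermartingale, and
\begin{equation}\label{eq:exp}
\PP\Big(\sup_{u\ge0}Z_u>x\Big)\le e^{-qx}=h^{-\gamma x/h}.
\end{equation}
Now let $\rho$ be the first time at which $\epsilon_u+\beta u/2>1$. By (F1),
$\rho>0$ and
\[
\n(\rho<\zeta)\le\n(\overline\epsilon>1/2)+\n(\zeta>1/\beta)<\infty .
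\]
On $\B_t$, for large $t$, we have $\rho<\J\wedge\zeta$ and hence
$\epsilon_\rho+\beta\rho/2\le1+h\le2h$. Between $\rho$ and $\J\wedge\zeta$, the
increments of $\epsilon_u+\beta u/2$ are those of a copy of $Z$, by (F2). Thus
\eqref{eq:exp} with $x=\beta t/4-2h$ yields
\[
\n(\B_t)\le\n(\rho<\zeta)\cdot(\lambda t)^{-\gamma(\beta/(4\lambda)-2)}.
\]
It remains to take $\lambda$ so small that $\gamma(\beta/(4\lambda)-2)>\alpha+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $\lambda$ as in Lemma~\ref{lem:trunc}. Let $(\omega,\T)$ be a random excursion
and a random time, independent of $X$, whose joint law is the probability measure
\[
\one_{\{0<s<\zeta\}}\,\n(d\epsilon)\,ds\big/\n(\zeta).
\]
Then $\T$ has the law given in the introduction. For $y>0$, put
$\tau_y:=\inf\{u\ge0:y+X_u\le0\}$ and define an excursion $\omega^y$ by
\[
\omega^y_u:=\omega_u\quad(u<\T),\qquad
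\omega^y_u:=y+X_{u-\T}\quad(\T\le u<\T+\tau_y).
\]
Its lifetime is $\T+\tau_y$ and its terminal position is $y+X_{\tau_y}$. For every
real $u$,
\begin{equation}\label{eq:tau}
\tau_y\le u\ \mbox{ if }y<I_u,\qquad\tau_y>u\ \mbox{ if }y>I_u.
\end{equation}
Let $\mathcal G_t(s)$ be the set of paths which, on $[0,s)$, have no jump larger
than $\lambda t$ and satisfy $\epsilon_u+\beta u/2\le\beta t/4$. Almost surely,
the event $G_t:=\{\omega\in\mathcal G_t(\T)\}$ occurs for all large $t$. The
position $y$ after the jump will be weighted by the random measure
\[
\nu_t(A):=\one_{G_t}\cdot
\frac{\nu\big((A-\omega_{\T-})\cap(\lambda t,\infty)\big)}{g(\beta t)},
\qquad A\subset(0,\infty).
\]

\begin{lemma}\label{lem:formula}
As $t\to\infty$, uniformly over measurable $F$ with $|F|\le1$ that vanish outside
$\{\zeta>t\}\cup\{\overline\epsilon>\beta t\}$,
\begin{equation}\label{eq:formula}
\frac{\n(F)}{\n(\zeta)\,g(\beta t)}=\EE\Big[\int F(\omega^y)\,\nu_t(dy)\Big]+o(1).
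\end{equation}
\end{lemma}

\begin{proof}
We may assume that $F\ge0$. By Lemma~\ref{lem:trunc}, the set $\B_t$ contributes
$o(1)$ to the left side. Outside $\B_t$, $F$ vanishes unless $\J<\zeta$. Let
$K(\epsilon,s,y)$ be the expectation of $F$ at the path that follows $\epsilon$ on
$[0,s)$ and then $y+X$ until it enters $(-\infty,0]$. Applying (F2) at $\J$ and
then (F3), we get
\begin{align*}
\n(F;\,\J<\zeta,\,\B_t^c)
&=\n\Big(\sum_{0<s\le\zeta}\one_{\mathcal G_t(s)}\one_{\{\Delta\epsilon_s>\lambda t\}}
K(\epsilon,s,\epsilon_{s-}+\Delta\epsilon_s)\Big)\\
&=\n\Big(\int_0^\zeta\one_{\mathcal G_t(s)}\,ds\int_{(\lambda t,\infty)}
K(\epsilon,s,\epsilon_{s-}+w)\,\nu(dw)\Big).
\end{align*}
The last expression is $\n(\zeta)g(\beta t)$ times the expectation in
\eqref{eq:formula}.
\end{proof}

The next lemma lets us replace $\nu_t$ by length.

\begin{lemma}\label{lem:length}
For all large $t$ and all intervals $A$, we have $\nu_t(A)\le C(1+|A|)$ with a
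deterministic $C$. If $\delta=\delta(t)\ge\delta_0$, and $A_t$ are random
intervals such that $A_t/t\to\beta$ a.s.\ and $|A_t|/\delta$ is uniformly
integrable, then
\[
\EE\big[\,\big|\nu_t(A_t)-|A_t|\big|\,\big]=o(\delta).
\]
\end{lemma}

\begin{proof}
The bound is Lemma~\ref{lem:nu}(2). Almost surely, for large $t$, the event $G_t$
occurs and $A_t-\omega_{\T-}\subset(\lambda t,\infty)$. So Lemma~\ref{lem:nu}(1)
gives $\nu_t(A_t)-|A_t|=o(1+|A_t|)$ a.s. Hence $(\nu_t(A_t)-|A_t|)/\delta$ tends
to zero in probability, and it is uniformly integrable by the bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
First let $\delta=\delta(t)$ be any function with $\delta_0\le\delta(t)=o(t)$, and
let $E_t$ be $\Lt_{t,\delta}$ or $\Ht_{t,\delta}$. We find a random interval $A_t$
such that, on $G_t$, we have $\omega^y\in E_t$ exactly when $y\in A_t$, and
\begin{equation}\label{eq:At}
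A_t/t\to\beta\ \mbox{ a.s.},\qquad
|A_t|/\delta\mbox{ is uniformly integrable},\qquad
\EE\big[|A_t|\,\big|\,\T\big]/\delta\to\beta\ \mbox{ a.s.}
\end{equation}

\textbf{(i) Lifetime.} Take $A_t:=\{y>0:\T+\tau_y\in t+\D_\delta\}$. By
\eqref{eq:tau}, this is an interval with endpoints $I_{t-\T}$ and
$I_{t-\T+\delta}$. Since $\T$ is independent of $X$, \eqref{eq:At} follows from
$I_u/u\to\beta$ and Lemma~\ref{lem:inf}.

\textbf{(ii) Height.} The supremum of $\omega^y$ from time $\T$ on is
$\phi(y):=y+\sup_{u<\tau_y}X_u$. On $G_t$ the earlier part of the path does not
exceed $\beta t/4$, so we take $A_t:=\{y>0:\phi(y)\in\beta(t+\D_\delta)\}$. The
function $\phi(y)-y$ is non-decreasing, so $A_t$ is an interval of length at most
$\beta\delta$. By (F4) and \eqref{eq:tau}, this function equals
$\overline X_\infty$ for all large $y$. Hence a.s.\
$A_t=\beta(t+\D_\delta)-\overline X_\infty$ for all large $t$, and \eqref{eq:At}
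holds.

In both cases, Lemmas~\ref{lem:formula} and~\ref{lem:length} give
\begin{equation}\label{eq:mass}
\frac{\n(E_t)}{\n(\zeta)\,g(\beta t)}=\EE[\nu_t(A_t)]+o(1)
=\EE\big[|A_t|\big]+o(\delta)=\beta\delta+o(\delta).
\end{equation}
By Lemma~\ref{lem:nu}(1), $\nu(\beta(t+\D_\delta))\sim\beta\delta g(\beta t)$, so
$\n(E_t)\sim\n(\zeta)\cdot\nu(\beta(t+\D_\delta))$.

As the function $\delta(t)$ was arbitrary, this relation holds uniformly in
$\delta\in[\delta_0,2\delta_0]$. Every window $t+\D_\delta$ with
$\delta\in[\delta_0,\infty]$ is a finite or countable disjoint union of windows
$t'+\D_{\delta'}$ with $t'\ge t$ and $\delta'\in[\delta_0,2\delta_0]$. Both sides
are additive, so the relation is uniform in $\delta\in[\delta_0,\infty]$. For the
stated form of the height estimate, put $x=\beta t$ and replace $\delta_0$ by
$\delta_0/\beta$.
\end{proof}

\begin{remark}
The proof also applies with $\n$ replaced by the law of $X$ started from a fixed
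point $z>0$ and killed below zero. One takes $\rho=0$ in Lemma~\ref{lem:trunc},
and $\n(\zeta)$ becomes the mean passage time. This gives Theorems~1.2 and~1.3
of~\cite{WXc}.
\end{remark}

\section{Proofs of Theorems \ref{thm:joint} and \ref{thm:path}}\label{sec:cond}

We keep $\delta=\delta(t)$, $E_t$ and $A_t$ from the preceding proof. The
probability space is taken complete, so that suprema over $y\in A_t$ are
measurable. The following lemma reduces conditional limits under $\n$ to
unconditional statements about $X$.

\begin{lemma}\label{lem:transfer}
Let $\Phi_t$ and $\psi$ be measurable and bounded by one. If
$\sup_{y\in A_t}|\Phi_t(\omega^y)-\psi(\T)|\to0$ in probability, then
$\n(\Phi_t\mid E_t)\to\EE[\psi(\T)]$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:formula} to $F=\Phi_t\one_{E_t}$. By Lemma~\ref{lem:length} and
\eqref{eq:At}, $\nu_t(A_t)/\delta$ is uniformly integrable, and the right side
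equals
\[
\EE[\psi(\T)\nu_t(A_t)]+o(\delta)=\EE\big[\psi(\T)|A_t|\big]+o(\delta)
=\beta\delta\,\EE[\psi(\T)]+o(\delta).
\]
Now divide by \eqref{eq:mass}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:joint}]
For a random walk $S$ with non-degenerate steps,
$\sup_x\PP(|S_k-x|\le r)=O(k^{-1/2})$ for each $r>0$; see
\cite[Chapter~III, Theorem~9]{Petrov}. Adding an independent variable cannot
increase this supremum. Hence $|X_t+\beta t|\to\infty$ in probability, and in~(2)
we must have $\theta_t\to\infty$. We write $O_p(1)$ for a tight family of random
variables. By duality, $I_u=-X_u+O_p(1)$.

Let $E_t=\Lt_{t,\delta}$. For $y\in A_t$ we have
$|y-I_t|\le I_{t+\delta}-I_{t-\T}$, which is $O_p(1)$ by Lemma~\ref{lem:inf}. The
height $\overline{\omega^y}$ lies between $y$ and
$y+\overline X_\infty+\sup_{u<\T}\omega_u$. Therefore
\[
\overline{\omega^y}-\beta t=-(X_t+\beta t)+O_p(1),
\quad\mbox{uniformly in }y\in A_t.
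\]
With probability tending to one, the right side lies outside
$(0,\beta\delta_1]$ and inside $[-\theta_t,\theta_t]$. Lemma~\ref{lem:transfer},
applied to indicators, gives the limit in~(1) and the first limit in~(2). The
equality in~(1) holds because
$\n(\Ht_{t,\delta_1})/\n(\Lt_{t,\delta_2})\to\delta_1/\delta_2$ by
\eqref{eq:mass}.

Now let $E_t=\Ht_{t,\delta}$. By the law of large numbers, we may replace
$\theta_t$ by $\theta_t\wedge t$. Put $u_\pm=t\pm\theta_t/2$. The law of large
numbers for the increments $X_{u_\pm}-X_t$, together with the hypothesis on
$\theta$, shows that
\[
(I_{u_\pm}-\beta t)/\theta_t\to\pm\beta/2\quad\mbox{in probability.}
\]
Every $y\in A_t$ satisfies $|y-\beta t|\le\overline X_\infty+\beta\delta$. So with
probability tending to one, $A_t\subset(I_{u_-},I_{u_+})$ and $\T\le\theta_t/2$.
In that case \eqref{eq:tau} gives $|\T+\tau_y-t|\le\theta_t$ for all $y\in A_t$,
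and Lemma~\ref{lem:transfer} applies again.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:path}]
Take any function $\delta(t)\in[\theta_0,\theta_t]$. Almost surely,
$\sup_{u\le2t}|X_u+\beta u|=o(t)$ by (F4). Also $y/t\to\beta$ and $\tau_y/t\to1$
uniformly in $y\in A_t$, by \eqref{eq:At} and \eqref{eq:tau}. From the definition
of $\omega^y$ we conclude that, a.s., for every $r>0$ and uniformly in $y\in A_t$,
\[
\sup_{s\le r}\big|\omega^y_s/t-\beta\one_{\{s\ge\T\}}\big|\to0
\quad\mbox{and}\quad
\sup_{s\ge r}\big|\omega^y_{ts}/t-\beta(1-s)^+\big|\to0.
\]
Locally uniform convergence implies $J_1$-convergence. It remains to apply
Lemma~\ref{lem:transfer} to bounded continuous functionals of the rescaled paths.
The limits are uniform in $\delta$ because the function $\delta(t)$ was arbitrary.
\end{proof}

\section{Proof of Theorem \ref{thm:terminal}}\label{sec:terminal}

The local times at the two extrema are normalized so that the Laplace exponents
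of the two ladder time processes have product $q$ at the point $q$. The ascending
ladder process is then killed at rate $1/\n(\zeta)$, and
\begin{equation}\label{eq:ladder}
V(x)=\n(\zeta)\,\PP(\overline X_\infty\le x),\qquad
\EE[\widehat H_1]=\beta\,\n(\zeta)=\da+\int_0^\infty V(x)\,\nu((-\infty,-x))\,dx;
\end{equation}
see \cite[Chapter~6 and Theorem~7.8]{Kyprianou}. In particular, the limit in
Theorem~\ref{thm:terminal} is the integral of $f$ against a probability measure,
which we call $\pi$.

We need an estimate for the entrance law
$\n_t(B):=\n(\epsilon_t\in B,\,\zeta>t)$. It is known from~\cite{CWX2}, but it is
also a third instance of \eqref{eq:formula}.

\begin{lemma}\label{lem:entrance}
For all large $t$ and all compact intervals $B\subset[0,\infty)$, we have
$\n_t(B)\le Cg(\beta t)(1+|B|)$. For fixed $B$,
$\n_t(B)/g(\beta t)\to\int_BV(x)\,dx$.
\end{lemma}

\begin{proof}
Put $u=(t-\T)^+$ and $A_t:=\{y>0:\tau_y>u,\ y+X_u\in B\}$. On $G_t$ we have
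$\T\le t/2$, so $\omega^y$ is alive and in $B$ at time $t$ exactly when
$y\in A_t$. By \eqref{eq:tau}, $A_t$ is an interval, and $A_t+X_u$ equals
$B\cap(X_u+I_u,\infty)$ up to an endpoint. Thus $|A_t|\le|B|$ and
$A_t/t\to\beta$ a.s. By duality,
\[
\EE\big[|A_t|\big]=\int_B\PP(\overline X_u<x)\,dx
\to\int_B\PP(\overline X_\infty\le x)\,dx .
\]
Both claims follow from Lemmas~\ref{lem:formula} and~\ref{lem:length}, with
$\delta=1$, and \eqref{eq:ladder}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:terminal}]
The conditional law for a wide window is a mixture of those for its subwindows.
So it suffices to consider an arbitrary function
$\delta=\delta(t)\in[\delta_0,2\delta_0]$.

\textbf{Step 1.} Let $a,b\ge0$ with $a+b>0$. The event
$\{\epsilon_{\zeta-}\ge a,\,-\epsilon_\zeta\ge b\}$ occurs exactly when the
excursion makes a jump of some size $-z$ from a position in $[a,z-b]$, and such a
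jump is the terminal one. By (F3),
\[
\n\big(\epsilon_{\zeta-}\ge a,\,-\epsilon_\zeta\ge b,\,\Lt_{t,\delta}\big)
=\int_t^{t+\delta}ds\int_{[a+b,\infty)}\n_s\big([a,z-b]\big)\,\nu(-dz).
\]
The function $1+z$ is integrable against $\nu(-dz)$ on $[a+b,\infty)$, and
$g(\beta s)\sim g(\beta t)$ uniformly in $s\in[t,t+\delta]$. Hence
Lemma~\ref{lem:entrance}, dominated convergence and \eqref{eq:mass} give
\[
\n\big(\epsilon_{\zeta-}\ge a,\,-\epsilon_\zeta\ge b\mid\Lt_{t,\delta}\big)\to
\frac1{\beta\,\n(\zeta)}\int_{[a+b,\infty)}\nu(-dz)\int_a^{z-b}V(x)\,dx
=\pi\big([a,\infty)\times[b,\infty)\big).
\]
The convergence is trivial for $a=b=0$. So the joint survival functions converge
everywhere, which proves the first assertion.

\textbf{Step 2.} By Step~1, the limit of
$\n(\epsilon_{\zeta-}<\eta\mid\Lt_{t,\delta})$ exists, and it decreases to
$\da/\EE[\widehat H_1]$ as $\eta\downarrow0$. This proves the second assertion if
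$\da=0$. If $\da>0$, it remains to show that
\begin{equation}\label{eq:creep}
\lim_{\eta\downarrow0}\limsup_{t\to\infty}
\n(0<\epsilon_{\zeta-}<\eta\mid\Lt_{t,\delta})=0.
\end{equation}
A subordinator with positive drift crosses the level $x$ without overshoot with
probability tending to one as $x\downarrow0$; see \cite[Theorem~III.5]{Bertoin}.
We apply this to $\widehat H$. Moreover, $X$ a.s.\ does not jump onto a given
level, by the compensation formula and because its potential measure has no atoms
\cite[Proposition~I.15]{Bertoin}. Therefore
\[
p(\eta):=\sup_{0<x\le\eta}\PP(x+X_{\tau_x-}>0)\to0\quad\mbox{as }\eta\downarrow0.
\]
For $\eta\le1$, let $\rho:=\inf\{s\ge t:\epsilon_s<\eta\}$ and
$\Gamma:=\{\rho<\zeta,\,\rho\le t+\delta\}$. Note that
$\Lt_{t,\delta}\cap\{\epsilon_{\zeta-}<\eta\}\subset\Gamma$. Choose $r$ with
$\PP(\tau_1\le r)\ge1/2$. Two applications of (F2) at $\rho$ give
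\[
\n(0<\epsilon_{\zeta-}<\eta,\,\Lt_{t,\delta})\le p(\eta)\,\n(\Gamma)
\le2p(\eta)\,\n(\Lt_{t,\delta+r}).
\]
The ratio $\n(\Lt_{t,\delta+r})/\n(\Lt_{t,\delta})$ stays bounded by
\eqref{eq:mass}, and \eqref{eq:creep} follows.
\end{proof}

\end{document}
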